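\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\def\C{\mathbb C}\def\PP{\mathbb P}\def\cN{\mathcal N}\def\cP{\mathcal P}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\s{\mathfrak s}\def\z{\mathfrak z}
\def\fl{\mathfrak l}\def\fu{\mathfrak u}\def\fa{\mathfrak a}\def\fr{\mathfrak r}
\def\gr{\operatorname{gr}}\def\ad{\operatorname{ad}}
\def\Sch#1{[\![#1,#1]\!]}

\title{Poisson Group Actions on Varieties with Zero Bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Poisson action of a Poisson algebraic group $G$ on an irreducible variety with zero bracket is the quasiclassical form of a quantum symmetry of a commutative domain. Etingof and Walton asked which groups admit a faithful action of this kind, and what these actions are.

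We answer both questions for all connected complex reductive groups. The $r$-matrix must be a sum of images of elements of $\Lambda^2gl(V)$ whose bivector field vanishes on $V$. The actions are those whose stabilizers contain a product of mirabolic subgroups. The non-triangular building blocks are attached to the $2^{n-2}$ subtriples of the Cremmer--Gervais triple of $sl(n)$.

For an arbitrary connected affine group, we determine the Lie bialgebras which occur as the semisimple quotient: their cobracket is carried by factors of type $A$. We also show that the primitive homogeneous spaces are projective spaces, and affine spaces with linear part $gl$, $sl$, $sp$ or $csp$.
\end{abstract}

\section{Introduction}

\subsection{Origin of the problem}

P.~Etingof and C.~Walton proved that, over $\C$, a semisimple Hopf algebra acts on a commutative domain only through a group \cite{EW1}. They then found that this fails without semisimplicity \cite{EW2}: Taft algebras, $u_q(sl(2))$ and certain twists of $u_q(sl(n))$ act inner faithfully on fields. In \cite{EW3} they showed, under conditions on the order of $q$, that a twist of $u_q(\g)$ coming from the Cartan subgroup has this property only if $\g=sl(n)$, and that exactly two such twists have it when $n\geq3$.

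The introduction of \cite{EW2} raises the quasiclassical problem. One should determine the Poisson algebraic groups which have a faithful Poisson action on an irreducible variety with zero bracket, and classify these actions. This includes the classification of Poisson homogeneous spaces with zero bracket. We know of no solution, even for simple groups.

Poisson homogeneous spaces were described by V.~Drinfeld in terms of Lagrangian subalgebras of the double \cite{Dr}; see \cite{Ka} for reductive groups and \cite{Za1} for another approach. These descriptions do not list the spaces whose bracket vanishes at every point.

The closest explicit results concern $gl(n)$. O.~Ogievetsky and T.~Popov \cite{OP} studied a class of $R$-matrices with one commutative quantum space. It contains a form of the Cremmer--Gervais solution \cite{CG} and its boundary limit. They also discussed the corresponding symmetry $Pr=-r$, where $P$ is the flip, for Belavin--Drinfeld triples. S.~Skryabin \cite{Sk} classified the Hecke symmetries whose symmetric algebra is the polynomial ring in three variables. In both works the group and the space are fixed in advance.

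\subsection{Results and plan of this work}

Section~\ref{sec2} restates the problem in terms of \emph{null bivectors}, which are the elements of $\Lambda^2\g$ inducing the zero bivector field.

Section~\ref{sec3} solves the problem for reductive groups, with no assumption on the Poisson structure or on the orbits (Theorem~\ref{thRed}). It follows that a reductive symmetry group without factors of type $A$ has no noncommutative formal quantization which keeps the space commutative.

In Section~\ref{sec4} we list the non-triangular building blocks (Theorem~\ref{thBD}).

Section~\ref{sec5} deals with arbitrary groups. We determine their possible semisimple quotients (Theorem~\ref{thLevi}) and their primitive homogeneous spaces (Theorem~\ref{thPrim}).

Two things are not enumerated: the triangular building blocks, which we characterize by equations, and the solvable radicals. Remarks~\ref{remFrob} and~\ref{remLie} show that such enumerations would contain the classifications of commutative Frobenius algebras and of all Lie algebras, respectively.

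\section{Results on Poisson groups and null bivectors}\label{sec2}

\subsection{Basic results on Poisson actions}

We work over $\C$. Throughout, $G$ is a connected affine algebraic group with Lie algebra $\g$, and $X$ is an irreducible $G$-variety. We write $\g_x$ for the stabilizer of $x$ in $\g$, and $a\wedge b=a\otimes b-b\otimes a$. For Poisson groups and Lie bialgebras we refer to \cite{CP}.

\begin{definition}
An element $m=\sum a_j\wedge b_j$ of $\Lambda^2\g$ is \emph{null on $X$} if the corresponding bivector field on $X$ is zero. The null elements form the $G$-submodule
\[
\cN(X)=\bigcap_{x\in X}\g_x\wedge\g .
\]
\end{definition}

This module does not change if $X$ is replaced by a non-empty open subset. If $\g$ has a non-degenerate invariant form, then $m\in\g_x\wedge\g$ exactly when $m$ is orthogonal to $\Lambda^2(\g_x^\perp)$. A test of this kind is used in \cite{Za2} for trivectors.

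Suppose now that $G$ is a Poisson group. Right translation turns its Poisson bivector into a cocycle $\Pi:G\to\Lambda^2\g$, whose differential is the cobracket $\delta$. We speak of a \emph{zero-bracket action} when $G\times X\to X$ is a Poisson map for the zero bracket on $X$.

If $G$ is reductive, with Lie centre $\z$, every algebraic cocycle is a coboundary. Hence $\delta(a)=a\cdot r$ for a unique $r\in\Lambda^2\g$ with no component in $(\Lambda^2\g)^G=\Lambda^2\z$. We call $r$ the \emph{$r$-matrix} of $G$. The co-Jacobi identity says that the Schouten square $\Sch r$ is invariant.

\begin{lemma}\label{lemCrit}
An action is a zero-bracket action if and only if $\delta(\g)\subset\cN(X)$. For reductive $G$ this is equivalent to $r\in\cN(X)$.
\end{lemma}

\begin{proof}
The map $g\mapsto gx$ sends the Poisson bivector at $g$ to the value at $gx$ of the bivector field defined by $\Pi(g)$. The condition is therefore $\Pi(G)\subset\cN(X)$. Since $G$ is connected, the cocycle $\Pi$ vanishes modulo $\cN(X)$ if and only if its differential does.

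In the reductive case this says that the class of $r$ modulo $\cN(X)$ is invariant. As $r$ has no invariant component, that class is then zero.
\end{proof}

The questions of \cite{EW2} are the following.

\begin{problem}
Determine the Poisson groups which have a faithful zero-bracket action.
\end{problem}

\begin{problem}
Classify these actions, and in particular the transitive ones.
\end{problem}

\subsection{The exterior square of a simple Lie algebra}

Let $\s$ be simple, with highest root $\theta$. Fix an invariant form, namely the trace form if $\s=sl(V)$, and let $\Omega\in\s\otimes\s$ be its Casimir element. Put $\iota(y)=[y\otimes1,\Omega]\in\Lambda^2\s$. As a skew operator on $\s$, this element is $\pm\ad y$.

Let $\beta:\Lambda^2\s\to\s$ be the bracket and $C(\s)=\ker\beta$. We have an orthogonal decomposition
\[
\Lambda^2\s=\iota(\s)\oplus C(\s).
\]
By a theorem of Kostant \cite{Ko}, $C(\s)=\bigoplus_\alpha C_\alpha$, where $\alpha$ runs over the simple roots such that $\theta-\alpha$ is a root, and $C_\alpha$ is irreducible with highest vector $e_\theta\wedge e_{\theta-\alpha}$. Thus $C(\s)$ is zero for $sl(2)$, has two summands for $sl(n)$ with $n\geq3$, and is irreducible otherwise. No summand is trivial or adjoint.

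Let $\dim V=n\geq2$, and let $I$ be the identity of $V$. For the action of $gl(V)$ on $V$, taking bivector fields is the projection of $\Lambda^2(V\otimes V^*)$ onto $\Lambda^2V\otimes S^2V^*$. Hence
\[
\cN(V)=S^2V\otimes\Lambda^2V^*,
\]
which is spanned by the elements $(v\otimes\varphi)\wedge(v\otimes\psi)$. Those with $\varphi(v)=\psi(v)=0$ span a submodule $N_V$. It is zero if $n=2$. If $n\geq3$, then $N_V$ and $N_{V^*}$ are the two summands of $C(sl(V))$.

For $y\in sl(V)$ we have $\iota(y)=\sum_{a,b}ye_{ab}\wedge e_{ba}$, whose bivector field is $v\mapsto yv\wedge v$. So $\iota(y)+I\wedge y$ is null on $V$, and Pieri's rule gives
\begin{equation}\label{NV}
\cN(V)=N_V\oplus\{\iota(y)+I\wedge y:\ y\in sl(V)\}.
\end{equation}
The projection $gl(V)\to sl(V)$ along $I$ induces an isomorphism $r\mapsto\bar r$ from $\cN(V)$ onto
\[
\cP(V)=N_V\oplus\iota(sl(V)).
\]
The elements of $\cP(V)$ are null on $\PP(V)$.

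\begin{definition}
A non-zero $r\in\cN(V)$ is \emph{admissible} if $\Sch{\bar r}$ is invariant. We then put $L(r)=SL(V)$ if $r\in N_V$, and $L(r)=GL(V)$ otherwise.
\end{definition}

We will also use the following fact. For $0\neq u\in V$, the quotient $sl(V)/sl(V)_u$ is the $sl(V)_u$-module $V$, whose only non-zero proper submodule is $\C u$. Therefore the only subalgebra strictly between $sl(V)_u$ and $sl(V)$ is the stabilizer of the line $\C u$.

\section{Solving the problem for reductive groups}\label{sec3}

\subsection{Statement of the classification}

\begin{theorem}\label{thRed}
Let $G$ be a connected reductive Poisson group with $r$-matrix $r$.
\begin{enumerate}
\item $G$ has a faithful zero-bracket action if and only if
\begin{equation}\label{decomp}
r=\sum_{i=1}^k d\Phi_i(r_i),\qquad k\geq0,
\end{equation}
where the $r_i\in\cN(V_i)$ are admissible and the $\Phi_i:L(r_i)\to G$ are homomorphisms with the following properties. They map the groups $SL(V_i)$ onto distinct simple normal subgroups of $G$, and they map scalars into the centre of $G$.
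\item Assume \eqref{decomp}. Choose non-zero vectors $v_i\in V_i$, let $L(r_i)_{v_i}$ be their stabilizers, and put
\[
H=\prod_{i=1}^k\Phi_i\big(L(r_i)_{v_i}\big).
\]
A faithful action of $G$ on $X$ is a zero-bracket action if and only if every point of $X$ is fixed by a conjugate of $H$. The action on $G/H$ is faithful.
\end{enumerate}
\end{theorem}

In particular, the faithful homogeneous spaces with zero bracket are the faithful quotients $G/H'$ with $H'\supset H$.

\begin{rem}
Every sum \eqref{decomp} does define a Poisson structure on $G$. Each term has the form $\bar r_i+t\wedge y$, with $t$ central and $y$ proportional to $\beta(\bar r_i)$. The Chevalley--Eilenberg boundary of $\Sch{\bar r_i}$ is a non-zero multiple of $\beta(\bar r_i)\cdot\bar r_i$. It is an invariant of $\Lambda^2sl(V_i)$, so it vanishes. Thus $y\cdot\bar r_i=0$, and $\Sch r=\sum_i\Sch{\bar r_i}$ is invariant.
\end{rem}

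The proof of the theorem rests on four lemmas.

\subsection{Null bivectors of simple and reductive Lie algebras}

\begin{lemma}\label{lemAdj}
Let $\s\neq sl(2)$ be simple. If $\Sch{\iota(y)}$ is invariant, then $y=0$.
\end{lemma}

\begin{proof}
The elements $y$ with this property form a closed cone, stable under the adjoint group. If the cone is not zero, it contains $e_\theta$. The Schouten square of $\iota(e_\theta)$ has weight $2\theta$, so it is invariant only if it is zero. For the derivation $R=\ad e_\theta$, this vanishing reads
\[
[Ra,Rb]=R([Ra,b]+[a,Rb])=R^2[a,b].
\]
Take a simple root $\alpha$ such that $\theta-\alpha$ is a root, and let $a=e_{-\theta}$, $b=e_{-\alpha}$. Then $[a,b]=0$. But $Ra$ and $Rb$ are non-zero multiples of $\theta^\vee$ and $e_{\theta-\alpha}$, and $\langle\theta-\alpha,\theta^\vee\rangle=1$. Hence $[Ra,Rb]\neq0$, a contradiction.
\end{proof}

\begin{lemma}\label{lemC}
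Let $\h$ be a proper subalgebra of a simple Lie algebra $\s$. Let $N$ be a non-zero submodule of $C(\s)$ contained in $\h\wedge\s$. Then $\s=sl(V)$ with $\dim V\geq3$ and, after exchanging $V$ and $V^*$ if necessary, $N=N_V$ and $\h\supset sl(V)_u$ for some $u\neq0$.
\end{lemma}

\begin{proof}
Put $E=\h^\perp$, so that $\Lambda^2E\perp N$. Since $N\neq0$, we have $\s\neq sl(2)$. So $\s$ has no subalgebra of codimension one, and $\dim E\geq2$.

The planes $P\subset\s$ with $\Lambda^2P\perp N$ thus form a non-empty closed subset of the Grassmannian, stable under the adjoint group. One of them is fixed by the Borel subgroup. Such a plane is spanned by $e_\theta$ and $e_{\theta-\alpha}$ for some simple root $\alpha$, so $C_\alpha\perp N$. The form is non-degenerate on $C(\s)$, hence $N\neq C(\s)$. Therefore $C(\s)$ is reducible, $\s=sl(V)$, and we may assume that $N=N_V$.

For $A,B\in E$, the pairing of $A\wedge B$ with $(v\otimes\varphi)\wedge(v\otimes\psi)$ is, up to a fixed factor,
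\begin{equation}\label{pairing}
\varphi(Av)\,\psi(Bv)-\psi(Av)\,\varphi(Bv).
\end{equation}
It vanishes whenever $\varphi(v)=\psi(v)=0$. So the elements of $E$, seen as vector fields on $\PP(V)$, are pairwise proportional at every point.

They therefore lie in a saturated subsheaf of rank one of the tangent sheaf. This subsheaf is reflexive, hence isomorphic to some $\mathcal O(d)$, and $d\geq1$ because $\dim E\geq2$. By the Euler sequence, a non-zero map $\mathcal O(d)\to T_{\PP(V)}$ with $d\geq1$ has $d=1$ and is given by a vector $u\in V$. Thus $E\subset u\otimes V^*+\C I$. Taking orthogonals gives $\h\supset sl(V)_u$.
\end{proof}

\begin{lemma}\label{lemRed}
Let $G$ be reductive, with $\g=\z\oplus\bigoplus_i\g_i$ and $\g_i$ simple. If $G$ acts faithfully on $X$, then
\[
\cN(X)\subset\Lambda^2\z\oplus\bigoplus_i\big(\Lambda^2\g_i\oplus\z\wedge\g_i\big).
\]
Moreover, $\cN(X)$ contains no subspace $t\wedge\g_i$ with $0\neq t\in\z$, and $\cN(X)\cap C(\g_i)$ is either zero or equal to $N_V$, with $\g_i=sl(V)$.
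\end{lemma}

\begin{proof}
Let $0\neq c\in\g$ commute with $\g_i$, and suppose that $c\wedge\g_i$ is null. Choose $x$ fixed neither by $c$ nor by $\g_i$. Every $b\in\g_i$ satisfies $b-\lambda c\in\g_x$ for some scalar $\lambda$, so $\g_i\cap\g_x$ has codimension one in $\g_i$. For $a\in\g_i\cap\g_x$ we get $[a,b]=[a,b-\lambda c]\in\g_x$. Hence $\g_i\cap\g_x$ is an ideal of codimension one in $\g_i$, which is impossible.

This excludes $t\wedge\g_i$, and also $\g_j\wedge\g_i$ for $j\neq i$. The latter module is irreducible and occurs once in $\Lambda^2\g$, so the inclusion follows. The last assertion is Lemma~\ref{lemC}, applied to $\g_i\cap\g_x$ at a point not fixed by $\g_i$.
\end{proof}

\begin{lemma}\label{lemStab}
Let $r\in\cN(V)$ be admissible, and let $\fl$ be the Lie algebra of $L(r)$. Suppose that $\fl$ acts on $X$ by vector fields and that $r$ is null on $X$. If $x$ is not fixed by $sl(V)$, then $\fl_x\supset\fl_u$ for some non-zero $u\in V$.
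\end{lemma}

\begin{proof}
Write $r=c+\iota(y)+I\wedge y$ as in \eqref{NV}. By Lemma~\ref{lemAdj}, $c\neq0$ if $n\geq3$. So the module generated by $r$, which is null on $X$, is $N_V$ if $y=0$ and $\cN(V)$ if $y\neq0$. In the first case Lemma~\ref{lemC} applies.

In the second case, let $E=\fl_x^\perp\subset gl(V)$. Now \eqref{pairing} vanishes for all $\varphi,\psi$, so $Av\wedge Bv=0$ for $A,B\in E$ and $v\in V$. If $B$ has rank at least two, this forces $A\in\C B$. Hence, if $\dim E\geq2$, all non-zero elements of $E$ have rank one and a common image $\C u$. Then $\fl_x\supset(u\otimes V^*)^\perp=\fl_u$.

If $\dim E=1$, then $\fl_x\cap sl(V)$ has codimension one in $sl(V)$. So $n=2$, and this intersection is a Borel subalgebra. Since $\fl_x$ normalizes it and has dimension three, $\fl_x$ is a Borel subalgebra of $gl(V)$. It therefore contains some $\fl_u$.
\end{proof}

\subsection{Proof of Theorem~\ref{thRed}}

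\begin{proof}
\emph{Step 1: the form of $r$.} Suppose that $X$ is a faithful zero-bracket action. By Lemmas~\ref{lemCrit} and~\ref{lemRed}, $r=\sum_ir^{(i)}$ with $r^{(i)}\in\Lambda^2\g_i\oplus\z\wedge\g_i$. Every isotypic component of $r$ is null.

The isotypic component of type $\g_i$ in $\Lambda^2\g$ is identified with $(\C\oplus\z)\otimes\g_i$ by
\[
(\lambda,t)\otimes y\mapsto\lambda\iota(y)+t\wedge y.
\]
Its null part is $T\otimes\g_i$ for a subspace $T\subset\C\oplus\z$, and $T\cap\z=0$ by Lemma~\ref{lemRed}. So $T$ is zero or is spanned by an element $(1,t)$. Hence
\[
r^{(i)}=c+\iota(y)+t\wedge y,\qquad c\in C(\g_i),\quad y\in\g_i,\quad t\in\z .
\]

Assume $r^{(i)}\neq0$. Then $c+\iota(y)$ is non-zero. It has an invariant Schouten square, because it is the image of $r$ under $\g\to\g_i$. If $\g_i\neq sl(2)$, Lemma~\ref{lemAdj} gives $c\neq0$, and Lemma~\ref{lemRed} gives $\g_i=sl(V)$ and $c\in N_V$.

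In all cases, therefore, $\g_i=sl(V)$ and $r^{(i)}=\phi(r_i)$, where $r_i=c+\iota(y)+I\wedge y$ is admissible. Here $\phi:gl(V)\to\g$ is the identity on $sl(V)$, and $\phi(I)=t$.

\emph{Step 2: integration.} If $y=0$, the restriction of $\phi$ to $sl(V)$ integrates to $SL(V)$.

If $y\neq0$, then $\phi$ integrates to a holomorphic homomorphism on the universal cover $SL(V)\times\C$ of $GL(V)$. The kernel of the covering is generated by a central element $\gamma$, which equals $\exp(2\pi\sqrt{-1}\,p)$ for every idempotent $p$ of rank one.

Let $x$ be a point not fixed by $\g_i$, and let $u$ be given by Lemma~\ref{lemStab}. Choose $p$ with $pu=0$. Then $\phi(p)\in\g_x$, so the image of $\gamma$ fixes $x$. Such points are dense and the action is faithful, so the image of $\gamma$ is $1$. We obtain a holomorphic homomorphism $GL(V)\to G$, which is algebraic because $GL(V)$ is reductive. This proves \eqref{decomp}.

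\emph{Step 3: the stabilizers.} Assume \eqref{decomp}, and let $X$ be a faithful zero-bracket action. The terms of \eqref{decomp} have no isotypic type in common, so each of them is null.

Fix $i$, and let $\fl$ be the Lie algebra of $L(r_i)$. The set of $x$ such that $\fl_x\supset\fl_u$ for some $u\neq0$ is closed, since it is the projection of a closed subset of $\PP(V_i)\times X$. By Lemma~\ref{lemStab} it is dense, so it is all of $X$.

The groups $L(r_i)_u$ are connected, and the groups $\Phi_i(L(r_i))$ commute with one another. Hence every point is fixed by a conjugate of $H$.

Conversely, $r_i$ is null on $V_i$, so $r_i\in\fl_u\wedge\fl$ for every $u$. If $x$ is fixed by a conjugate of $H$, it follows that $r\in\g_x\wedge\g$. If this holds for all $x$, Lemma~\ref{lemCrit} shows that we have a zero-bracket action.

\emph{Step 4: faithfulness of $G/H$.} The adjoint action gives a surjection $G\to\prod_iPGL(V_i)$. It is injective on $H$, because a scalar fixing $v_i$ is $1$. The image in $PGL(V_i)$ of a normal subgroup of $G$ contained in $H$ is normal and fixes a point of $\PP(V_i)$, so it is trivial. Thus $G/H$ is faithful. By Step 3 it is a zero-bracket action.
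\end{proof}

For simple $G$, a homomorphism $GL(V)\to G$ as in the theorem kills the scalars. We therefore obtain:

\begin{corollary}
A simple Poisson group $G$ with $r\neq0$ has a faithful zero-bracket action if and only if $\g=sl(V)$ and one of the following holds:
\begin{enumerate}
\item $r\in N_V$;
\item $r\in\cP(V)$ and $G=PGL(V)$.
\end{enumerate}
Every non-trivial orbit is then the quotient of $V\setminus\{0\}$ by a group of scalars.
\end{corollary}

\begin{corollary}
Let $G$ be reductive with no simple factor of type $A$, acting faithfully on an irreducible affine variety $X$. Let $A$ be a flat formal Hopf algebra deformation of $\C[G]$. Suppose that the coaction deforms to an algebra coaction of $A$ on a commutative flat deformation of $\C[X]$. Then $A$ is commutative.
\end{corollary}

\begin{proof}
Otherwise, let $\hbar^k$ be the largest power of $\hbar$ dividing all commutators of $A$. The reduction of $\hbar^{-k}[\,\cdot,\cdot\,]$ modulo $\hbar$ is a non-zero multiplicative Poisson bracket on $G$. The image of the coaction is commutative, so $X$ is a zero-bracket action. This contradicts Theorem~\ref{thRed}.
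\end{proof}

\section{Explicit admissible $r$-matrices for $gl(n)$}\label{sec4}

We call an admissible $r$ \emph{triangular} if $\Sch{\bar r}=0$. For $S\subset\{1,\dots,n-2\}$, put
\[
r_S=\frac12\sum_{a<b}\big(e_{ab}\wedge e_{ba}-e_{aa}\wedge e_{bb}\big)
+\sum_{\substack{a<c<b\\ \{a,\dots,b-2\}\subset S}}e_{cb}\wedge e_{a+b-c,\,a}.
\]
For $S=\{1,\dots,n-2\}$ this is the skew part of a Cremmer--Gervais $r$-matrix. The cases $S=\emptyset$ and $S=\{1,\dots,n-2\}$ appear in \cite{OP}.

\begin{theorem}\label{thBD}
Up to conjugation by $GL(V)$ and multiplication by a non-zero scalar, the non-triangular admissible elements of $\cN(V)$ are exactly the $r_S$. All of them have $L(r_S)=GL(V)$.
\end{theorem}

\begin{proof}
We recall the theorem of Belavin and Drinfeld \cite{BD}. If $\bar r\in\Lambda^2sl(n)$ has a non-zero invariant Schouten square, then a multiple of $\bar r$ is conjugate to
\begin{equation}\label{BDform}
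r_0+\frac12\sum_{a<b}e_{ab}\wedge e_{ba}+\sum_{a<b}\ \sum_{l\geq1}\tau^l(e_{ab})\wedge e_{ba}.
\end{equation}
Here $\tau$ is an isometry from a set $\Gamma_1$ of simple roots to another such set, and every orbit of $\tau$ eventually leaves $\Gamma_1$. It acts on the positive nilpotent subalgebra as the homomorphism which sends $e_\alpha$ to $e_{\tau\alpha}$ for $\alpha\in\Gamma_1$ and kills the other simple root vectors.

The term $r_0$ lies in the exterior square of the Cartan subalgebra. If $\Omega_0$ is the Cartan part of $\Omega$, then $t=r_0+\frac12\Omega_0$ satisfies
\begin{equation}\label{BDcond}
t(\alpha,\gamma)+t(\gamma,\tau\alpha)=0\qquad\text{for all $\alpha\in\Gamma_1$ and all roots $\gamma$}.
\end{equation}
Conversely, all such data give solutions. Inner automorphisms suffice in this statement, because the diagram automorphism preserves the family \eqref{BDform}.

Suppose that \eqref{BDform} is null on $\PP(V)$. Then so is its component of weight zero, which consists of the first two terms. The elements $e_{ab}\wedge e_{ba}$ and $e_{aa}\wedge e_{bb}$ have the same bivector field. The maximal torus of $PGL(V)$ has a free orbit, so no non-zero Cartan bivector is null. Hence $r_0$ is the image of $-\frac12\sum_{a<b}e_{aa}\wedge e_{bb}$, which gives
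\[
t(\alpha_a,\alpha_b)=\delta_{a,b}-\delta_{a+1,b}.
\]
If $\tau\alpha_a=\alpha_c$, condition \eqref{BDcond} becomes
\[
\delta_{a,b}-\delta_{a+1,b}+\delta_{b,c}-\delta_{b+1,c}=0\qquad\text{for all }b.
\]
Taking $b=a$ forces $c=a+1$, and this value solves all the equations. So $\tau$ is the shift $\alpha_a\mapsto\alpha_{a+1}$, defined for $a$ in an arbitrary subset $S\subset\{1,\dots,n-2\}$.

For $a<d$ and $l\geq1$, we have $\tau^l(e_{ad})=e_{a+l,d+l}$ if $\{a,\dots,d+l-2\}\subset S$, and $\tau^l(e_{ad})=0$ otherwise. Setting $c=a+l$ and $b=d+l$ shows that \eqref{BDform} is $\bar r_S$.

It remains to check that $r_S\in\cN(V)$. The first sum in $r_S$ is null term by term. For fixed $a$ and $b$, the second sum has the value
\[
v_av_b\sum_{a<c<b}e_c\wedge e_{a+b-c}
\]
at $v=\sum v_ae_a$. This is zero, by the symmetry $c\mapsto a+b-c$.

Finally, contracting $r_S$ with the trace gives a non-zero multiple of $\sum_{a<b}(e_{bb}-e_{aa})$. So $r_S\notin\Lambda^2sl(V)$.
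\end{proof}

\begin{rem}\label{remFrob}
The triangular case contains a much harder problem. Let $\mathcal A$ be a commutative Frobenius algebra with trace $\varepsilon$ and dual bases $(a_j)$, $(a^j)$. On $V=\mathcal A\oplus\C$, put $M_a(x,s)=(ax,0)$ and $T_a(x,s)=(sa,0)$. These operators span a Lie algebra $\mathfrak f$, which embeds in $gl(V)/\C I$.

The element $r=\sum_jM_{a_j}\wedge T_{a^j}$ is null on $V$, because $\sum_ja_jx\otimes a^j$ is symmetric. It is, up to sign, the inverse of the coboundary of the linear form $M_a\mapsto0$, $T_a\mapsto\varepsilon(a)$. So $\Sch r=0$, and $r$ is admissible.

The support of $\bar r$ is isomorphic to $\mathfrak f$, and $\mathcal A$ is the image of $\mathfrak f$ in $\mathrm{End}([\mathfrak f,\mathfrak f])$. Thus non-isomorphic algebras $\mathcal A$ give non-isomorphic Poisson groups.
\end{rem}

\section{Zero-bracket actions of arbitrary groups}\label{sec5}

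\subsection{The semisimple quotient}

The solvable radical $\fr$ of a finite dimensional Lie bialgebra $\g$ is always a coideal (Lemma~\ref{lemRad} in the Appendix). So $\g/\fr$ is a Lie bialgebra.

\begin{theorem}\label{thLevi}
A semisimple Lie bialgebra is the quotient $\g/\fr$ for some Poisson group with a faithful zero-bracket action if and only if it is a direct sum of simple Lie bialgebras, each of one of the following kinds:
\begin{enumerate}
\item a simple Lie algebra with zero cobracket;
\item $sl(V)$ with $r$-matrix $\bar r$, where $r\in\cN(V)$ is admissible.
\end{enumerate}
\end{theorem}

One cannot simply divide $X$ by the radical, which may act transitively. Instead, we degenerate the action to one in which the unipotent radical acts trivially. The use of a filtration for this purpose is in the spirit of Popov's contractions \cite{Po}.

\begin{proposition}\label{propContr}
Let $G$ act faithfully on $X$. Let $U$ be its unipotent radical, with Lie algebra $\fu$, and let $p:\g\to\g/\fu$ be the projection. There is an irreducible variety $Y$ with a faithful action of $G/U$ such that $(p\otimes p)\cN(X)\subset\cN(Y)$.
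\end{proposition}

\begin{proof}
By Sumihiro's theorem \cite{Su}, a non-empty $G$-stable open subset of the smooth locus of $X$ embeds equivariantly in $\PP(W)$, for a finite dimensional $G$-module $W$. We replace $X$ by this subset, and we assume that it spans $\PP(W)$. Let $R=\bigoplus_dR_d$ be the homogeneous coordinate ring of its closure. It is a domain, and $R_1=W^*$.

Put
\[
F_k=\{f\in R:\ a_0a_1\cdots a_kf=0\ \text{ for all }a_0,\dots,a_k\in\fu\}.
\]
This filtration is exhaustive and $G$-stable, and $\fu F_k\subset F_{k-1}$. We write $\deg f$ for the least $k$ such that $f\in F_k$.

We claim that $\deg(ff')=\deg f+\deg f'$. Fix a basis of $\fu$, and let $\mathrm{Sh}$ be the shuffle algebra on the words in this basis. A word $w$ acts on $R$ as a product of derivations. By the Leibniz rule,
\[
\sigma:R\to\mathrm{Sh}\otimes R,\qquad \sigma(f)=\sum_ww\otimes wf,
\]
is a homomorphism of algebras. The integer $\deg f$ is the largest length of a word occurring in $\sigma(f)$. In characteristic zero $\mathrm{Sh}$ is a polynomial algebra \cite{Ra}, so $\mathrm{Sh}\otimes R$ is a domain graded by length. This proves the claim.

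Thus $\gr R$ is a domain on which $G$ acts through $G/U$. Let $Y$ be the $\mathrm{Proj}$ of the subalgebra generated by $\gr R_1$, with this space in degree one. It is an irreducible subvariety spanning $\PP((\gr R_1)^*)$.

Identify $G/U$ with a Levi subgroup $L\subset G$. Then $\gr R_1\simeq R_1$ as $L$-modules. If $g\in L$ acts trivially on $Y$, then $Y$ lies in the union of the eigenspaces of $g$, hence in one of them. So $g$ is a scalar on $\gr R_1$, and therefore on $R_1$. It acts trivially on $X$, and $g=1$.

Finally, let $m=\sum_ja_j\otimes b_j$ be a skew tensor. Applying it to quotients of linear forms, we see that $m$ is null on $X$ if and only if
\[
\sum_j\big(f'\,a_jf-f\,a_jf'\big)\big(h'\,b_jh-h\,b_jh'\big)=0
\qquad\text{for all }f,f',h,h'\in R_1 .
\]
Take the class of this identity in $F_k/F_{k-1}$, where $k$ is the sum of the degrees of $f,f',h,h'$. We obtain the same identity for $(p\otimes p)m$ and the symbols of these four elements. By multilinearity it holds on all of $\gr R_1$. So $(p\otimes p)m$ is null on $Y$.
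\end{proof}

\begin{proof}[Proof of Theorem~\ref{thLevi}]
Let $X$ be a faithful zero-bracket action. Write $\s=\g/\fr=\bigoplus_i\s_i$, and let $r\in\Lambda^2\s$ be its $r$-matrix. The algebra $\s$ is the quotient of the reductive algebra $\g/\fu$ by its centre.

By Lemma~\ref{lemCrit} and Proposition~\ref{propContr}, the cobracket of $\s$ takes its values in the image of $\cN(Y)$ in $\Lambda^2\s$. This image is a submodule, so it contains $r$. Lemma~\ref{lemRed}, applied to $Y$, gives
\[
r=\sum_i\big(c_i+\iota(y_i)\big),\qquad y_i\in\s_i,
\]
where either $c_i=0$, or $\s_i=sl(V_i)$ and $c_i\in N_{V_i}$. Each summand has an invariant Schouten square. By Lemma~\ref{lemAdj}, a non-zero summand has $\s_i=sl(2)$ or $c_i\neq0$. It is then of the second kind.

Conversely, Theorem~\ref{thRed} applies to the adjoint group of any such direct sum.
\end{proof}

\begin{rem}\label{remLie}
There is no comparable list for the radical. Let $\mathfrak k$ be any Lie algebra, and let $G$ be the vector group $\mathfrak k^*$ with its linear Poisson bracket. It acts faithfully on $\mathfrak k\times\C$ by $\xi\cdot(y,s)=(y,s+\xi(y))$. The orbits have dimension at most one, so every bivector is null.
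\end{rem}

\subsection{Primitive homogeneous spaces}

We call $G/H$ \emph{primitive} if the Lie algebra $\h$ of $H$ is a maximal proper subalgebra of $\g$.

\begin{theorem}\label{thPrim}
Let $G$ be a Poisson group with $\delta\neq0$, and let $G/H$ be a faithful primitive zero-bracket action. Then one of the following holds:
\begin{enumerate}
\item $\g=sl(V)$, and $\h$ is the stabilizer of a line in $V$;
\item $\g=\h\ltimes V$, and $\h$ is $gl(V)$, $sl(V)$, $sp(V)$ or $csp(V)=sp(V)\oplus\C I$.
\end{enumerate}
All these pairs occur for $\dim V\geq2$, and so does $gl(V)\ltimes V$ for $\dim V=1$.
\end{theorem}

We use the theorem of Cartan and Kobayashi--Nagano \cite{KN}. Let $\h\subset gl(W)$ be irreducible, and suppose that its first prolongation $(W^*\otimes\h)\cap(S^2W^*\otimes W)$ is non-zero. Then either $\h$ is one of the four algebras above, or $(\h,W)=(\fa_0,\fa_{-1})$ for a simple graded Lie algebra $\fa=\fa_{-1}\oplus\fa_0\oplus\fa_1$.

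\begin{proof}
By faithfulness, $\h$ contains no non-zero ideal of $\g$.

\emph{The semisimple case.} By Theorem~\ref{thRed}, there is a simple ideal $\g_1=sl(V)$ with $\h\cap\g_1\supset sl(V)_u$. The normalizer of $\h\cap\g_1$ in $\g$ is a proper subalgebra containing $\h$ and all the other simple ideals. It must equal $\h$, so $\g=\g_1$. By maximality, $\h$ is the stabilizer of $\C u$.

\emph{Reduction of the other case.} If $\g$ is not semisimple, let $V$ be a minimal non-zero abelian ideal. Then $\g=\h+V$. Both $\h\cap V$ and the kernel of $\h$ on $V$ are ideals of $\g$, so they vanish. Thus $\g=\h\ltimes V$, with $\h\subset gl(V)$ irreducible.

The module $\cN=\cN(G/H)$ is the largest submodule of $\Lambda^2\g$ contained in $\h\wedge\g$. We may therefore compute it from the affine action on $V$. Elements of $\Lambda^2V$, $\h\wedge V$ and $\Lambda^2\h$ give constant, linear and quadratic bivector fields. So $\cN=\cN_1\oplus\cN_2$, with $\cN_1\subset\h\wedge V$ and $\cN_2\subset\Lambda^2\h$.

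The action of $V$ maps $\cN_2$ to $\cN_1$, and no non-zero element of $\Lambda^2\h$ is killed by all of $V$. Since $\delta\neq0$, it follows that $\cN_1\neq0$.

An element $\sum a_j\wedge v_j$ of $\h\wedge V$ is null exactly when $\sum a_jx\otimes v_j$ is symmetric for all $x\in V$. So $\cN_1$ is the first prolongation of $\h$ acting on $V^*$. It remains to exclude the case where $\h=\fa_0$, $V=\fa_1$ and $\h\neq gl(V)$.

\emph{Exclusion of the graded case.} Here $\fa\neq sl(2)$, and $\g=\fa_0\oplus\fa_1$ is a parabolic subalgebra. The affine space $V$ is the open cell of the flag variety $Z$ of $\fa$ with stabilizer $\fa_{-1}\oplus\fa_0$. Hence $\cN\subset\cN(Z)$.

If $\cN(Z)$ met $C(\fa)$ non-trivially, Lemma~\ref{lemC} would show that $\fa=sl(V')$ and $Z=\PP(V')$ for some $V'$. This would give $\h=gl(V)$. Therefore $\cN(Z)\subset\iota(\fa)$, and $\delta=\iota\circ c$ for a cocycle $c:\g\to\fa$.

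Let $E\in\h$ be the grading element. If $\iota(y)\in\Lambda^2\g$, then $[y,\fa]\subset\g$. Bracketing $y$ with $E$, and then with $\fa_{-1}$, shows that $y\in V$. So $c$ takes its values in $V$.

Put $e=c(E)$. For $a\in\h$, the cocycle identity on the pair $(a,E)$ gives $c(a)=[a,e]$. The cocycle $c-[\,\cdot\,,e]$ thus vanishes on $\h$. Its restriction to $V$ is then $\h$-equivariant, hence a scalar $\lambda$. Consequently $c=[\,\cdot\,,y]$ with $y=e-\lambda E$, and
\[
\delta(a)=a\cdot\iota(y)\qquad\text{for all }a\in\g .
\]
The co-Jacobi identity says that $\g$ kills $\Sch{\iota(y)}\in\Lambda^3\fa$. A vector killed by a parabolic subalgebra is invariant. Lemma~\ref{lemAdj} now gives $y=0$, which contradicts $\delta\neq0$.

\emph{Existence.} The first case is realized by $\bar r_S$.

In the second case, let $\dim V\geq2$. In a suitable basis, $\h$ contains $e_{12}$ and $e_{11}-e_{22}$. The element $r=e_{12}\wedge e_1$ is a wedge of commuting elements, so $\Sch r=0$. It is null, because both vector fields are parallel to $e_1$. It has weight $3$ under $e_{11}-e_{22}$, so its coboundary is non-zero.

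For $\dim V=1$, take $r=I\wedge e_1$.
\end{proof}

\section{Conclusion}

Theorem~\ref{thRed} settles the problem of Etingof and Walton for reductive groups. Theorems~\ref{thLevi} and~\ref{thPrim} settle it, for all connected groups, at the level of the semisimple quotient and of the primitive spaces. The Cartan twists considered in \cite{EW3} should be compared with the single case $S=\emptyset$, taken for $V$ and for $V^*$.

Two questions are left open. The first concerns the dual Poisson groups of the Belavin--Drinfeld structures. They are not reductive, and Theorem~\ref{thLevi} gives only a necessary condition for them.

The second is the finite dimensional analogue of Theorem~\ref{thLevi}. If a finite dimensional Hopf algebra acts inner faithfully on a field, is every semisimple Hopf quotient of it a group algebra? The proof of Proposition~\ref{propContr} does not carry over, since the associated graded algebra need not be a domain in that setting.

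\section{Appendix}

\subsection{The radical of a Lie bialgebra}

We include a proof of the following fact, for lack of a reference.

\begin{lemma}\label{lemRad}
Let $\g$ be a finite dimensional complex Lie bialgebra with solvable radical $\fr$. Then $\delta(\fr)\subset\fr\wedge\g$.
\end{lemma}

\begin{proof}
Choose a Levi decomposition $\g=\s\oplus\fr$, with projection $p:\g\to\s$, and put $\bar\delta=(p\otimes p)\delta$. By the cocycle identity, $\bar\delta:\fr\to\Lambda^2\s$ is $\s$-equivariant. We show that it vanishes on each irreducible $\s$-submodule $N\subset\fr$.

If $N$ is trivial, this holds because $\Lambda^2\s$ has no invariants.

Suppose that $N$ is isomorphic to a simple ideal $\s_i$ of $\s$. Then $\bar\delta(N)\subset\iota(\s_i)$, and the bracket $\beta$ is injective on $\iota(\s_i)$. The cocycle identity shows that $D=\beta\circ\delta$ is a derivation of $\g$, so $D$ preserves $\fr$. Hence $\beta\bar\delta(N)=pD(N)=0$, and $\bar\delta(N)=0$.

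In the remaining case, let $\kappa$ be the Killing form of the double $\mathfrak d=\g\oplus\g^*$. The ideal $[\g,\fr]$ acts by zero on the composition factors of the $\g$-module $\mathfrak d$, so $\kappa([\g,\fr],\g)=0$. By invariance, $\kappa(\s,\fr)=0$. Since $N=[\s,N]$, we also have $\kappa(N,\g)=0$.

Let $\fr^0\subset\g^*$ be the annihilator of $\fr$. The subspace $\g\oplus\fr^0$ of $\mathfrak d$ is $\s$-stable, and its quotient by $\g$ is the module $\s^*$. So $\kappa$ induces an invariant pairing between $N$ and $\s^*$. This pairing is zero by Schur's lemma.

For $n\in N$ and $\xi\in\fr^0$, we have $\xi\circ\ad n=0$. Hence, in $\mathfrak d$,
\[
[n,\xi]=\pm(\xi\otimes\mathrm{id})\,\delta(n)\in\g .
\]
For every $x\in\s$ it follows that
\[
\kappa\big(x,p[n,\xi]\big)=\kappa\big(x,[n,\xi]\big)=\kappa\big([x,n],\xi\big)=0 .
\]
The form $\kappa$ is non-degenerate on $\s$, being the trace form of a faithful module. Therefore $(\xi\otimes p)\delta(n)=0$ for all $\xi\in\fr^0$, which means that $\bar\delta(n)=0$.
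\end{proof}

\begin{thebibliography}{99}
\bibitem{BD} A.~A.~Belavin, V.~G.~Drinfeld, Triangle equations and simple Lie algebras, Soviet Sci. Rev. Sect. C 4 (1984), 93--165.
\bibitem{CP} V.~Chari, A.~Pressley, \emph{A Guide to Quantum Groups}, Cambridge University Press, 1994.
\bibitem{CG} E.~Cremmer, J.-L.~Gervais, The quantum group structure associated with non-linearly extended Virasoro algebras, Comm. Math. Phys. 134 (1990), 619--632.
\bibitem{Dr} V.~G.~Drinfeld, On Poisson homogeneous spaces of Poisson--Lie groups, Theoret. and Math. Phys. 95 (1993), 524--525.
\bibitem{EW1} P.~Etingof, C.~Walton, Semisimple Hopf actions on commutative domains, Adv. Math. 251 (2014), 47--61.
\bibitem{EW2} P.~Etingof, C.~Walton, Pointed Hopf actions on fields, I, Transform. Groups 20 (2015), 985--1013; arXiv:1403.4673.
\bibitem{EW3} P.~Etingof, C.~Walton, Pointed Hopf actions on fields, II, J. Algebra 460 (2016), 253--283; arXiv:1511.09320.
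\bibitem{Ka} E.~Karolinsky, A classification of Poisson homogeneous spaces of complex reductive Poisson--Lie groups, Banach Center Publ. 51 (2000), 103--108.
\bibitem{KN} S.~Kobayashi, T.~Nagano, On filtered Lie algebras and geometric structures, I and III, J. Math. Mech. 13 (1964), 875--907, and 14 (1965), 679--706.
\bibitem{Ko} B.~Kostant, Eigenvalues of a Laplacian and commutative Lie subalgebras, Topology 3, suppl. 2 (1965), 147--159.
\bibitem{OP} O.~Ogievetsky, T.~Popov, $R$-matrices in rime, arXiv:0704.1947.
\bibitem{Po} V.~L.~Popov, Contraction of the actions of reductive algebraic groups, Math. USSR-Sb. 58 (1987), 311--335.
\bibitem{Ra} D.~E.~Radford, A natural ring basis for the shuffle algebra and an application to group schemes, J. Algebra 58 (1979), 432--454.
\bibitem{Sk} S.~Skryabin, Hecke symmetries associated with the polynomial algebra in 3 commuting indeterminates, arXiv:2210.03491.
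\bibitem{Su} H.~Sumihiro, Equivariant completion, J. Math. Kyoto Univ. 14 (1974), 1--28.
\bibitem{Za1} S.~Zakrzewski, Poisson homogeneous spaces, arXiv:hep-th/9412101.
\bibitem{Za2} S.~Zakrzewski, Phase spaces related to standard classical $r$-matrices, arXiv:q-alg/9511002.
\end{thebibliography}

\end{document}
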